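\documentclass[aps,pre,preprint,showkeys]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A canonical retarded time and mass loss due to gravitational waves with $\Lambda>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
With a cosmological constant $\Lambda>0$, the Bondi mass and its loss formula are written in a special frame on the spacelike null infinity $\I$. This frame has been available only locally, and different local frames assign different masses to the same cut. We study the global problem in the full non-linear theory. The frame conditions say exactly that the retarded time is a 3-harmonic function on $\I$. On a cylindrical $\I$ of bounded geometry, this determines the retarded time up to an additive constant. No supertranslation survives, and the Bondi mass, the shear and the incoming field $\Psi^o_0$ become invariants of the spacetime, although $\I$ may have no symmetry. We prove that the global frame exists for every axisymmetric $\I$ of bounded geometry, with no restriction on the amplitude of the waves, and for all nearby geometries, including non-symmetric perturbations of Kerr-de Sitter. We also exhibit an open set of geometries for which no global frame exists. The outcome is a gauge-invariant mass-loss formula, with a necessary and sufficient condition for its frame to exist at all retarded times.
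\end{abstract}

\keywords{Gravitational waves, mass-loss formula, Bondi-Sachs mass, cosmological constant, de Sitter, null infinity, 3-harmonic functions}

\maketitle

\section{Introduction}\label{Section1}

The theoretical case that gravitational waves carry energy rests on the work of Bondi, van der Burg and Metzner \cite{Bondi} and of Sachs \cite{Sachs}. In the notation of Newman and Unti \cite{NU}, an isolated system in an asymptotically flat spacetime loses mass at the rate
\begin{equation}\label{flat}
\frac{dM}{du}=-\frac{1}{4\pi}\oint|\dot\sigma^o|^2d^2S,
\end{equation}
where $u$ is the retarded time, $\sigma^o$ is the asymptotic shear, and the integral is over a cut of null infinity $\I$. Two facts give this equation its physical meaning. A frame in which it holds can be set up along all of $\I$, and the freedom in that frame is completely known. This paper establishes the counterparts of these two facts for $\Lambda>0$.

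\subsection{Current research: mass loss with $\Lambda>0$}

Saw \cite{Saw16} solved the Newman-Penrose equations asymptotically with a cosmological constant. In the form given in Ref.~\cite{Saw18}, his result is that $M=-\frac1{4\pi}\oint\mathrm{Re}(\Psi^o_2+\sigma^o\dot{\bar\sigma}^o)d^2S$ obeys
\begin{equation}\label{loss}
\frac{dM}{du}=-\frac{1}{4\pi}\oint\Big(|\dot\sigma^o|^2+\frac{\Lambda}{3}\big(|\eth'\sigma^o|^2+K|\sigma^o|^2\big)+\frac{2\Lambda^2}{9}|\sigma^o|^4+\frac{\Lambda^2}{18}\mathrm{Re}(\bar\sigma^o\Psi^o_0)\Big)d^2S,
\end{equation}
with $K$ the Gauss curvature of the cut. The version in his review \cite{Saw17} moves the time integral of the $K$ term into the mass. The review regards the fall-offs behind Eq.~(\ref{loss}) as a choice of gauge, and it names the absence of asymptotic symmetries as the obstacle to a definitive mass.

Other masses attached to a cut were constructed by Szabados and Tod \cite{ST} and by Chru\'sciel and Ifsits \cite{CI}. Bonga, Bunster and P\'erez \cite{BBP} derived an energy flux in another frame. Poole, Skenderis and Taylor \cite{PST} obtained a balance law for every vector field on $\I$, and found monotonic charges in the Robinson-Trautman family. For a general radiating spacetime, one still has to choose the cuts and the rate at which time passes between them.

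\subsection{Conformal structure}

Equation (\ref{loss}) assumes that the conformal metric of $\I$ has been brought to the form
\begin{equation}\label{frame}
\frac{\Lambda}{3}du^2+g(u),\qquad \partial_u(d^2S)=0,\qquad \oint d^2S=4\pi,
\end{equation}
where $g(u)$ is a metric on the sphere with area element $d^2S$. We call this a \emph{Bondi frame}. The closest earlier work on these frames is by Comp\`ere, Fiorucci and Ruzziconi \cite{CFR}. They argued that the frame can be reached, at least locally, by integrating in $u$. They also found an infinite-dimensional family of residual transformations, the $\Lambda$-BMS transformations.

We shall see that the equation for $u$ is elliptic when $\Lambda>0$. Integration in $u$ is then an ill-posed problem, and the natural problem is a global one. The local freedom also matters physically. In Section \ref{Section5A} we show that local Bondi frames assign arbitrarily large masses to a single round cut of Schwarzschild-de Sitter spacetime.

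\subsection{Linearised theory}

In perturbation theory the de Sitter background supplies a time translation. This underlies the quadrupole formula of Ashtekar, Bonga and Kesavan \cite{ABK} and the recent treatments in Refs.~\cite{Kutluk,HSV}. The exact theory has no such background, so the retarded time has to be extracted from the radiating geometry itself.

\subsection{The 3-harmonic approach}\label{Section1D}

From here on we set $\Lambda=3$. For an isolated system $\I\cong\R\times S^2$, where the end $t\to+\infty$ is the timelike infinity of the source. Put $h_0=dt^2+d\Omega^2$. For $B\geq1$, let $\M_j(B)$ be the set of metrics $h$ with $B^{-1}h_0\leq h\leq Bh_0$ whose $h_0$-covariant derivatives of orders $1,\dots,j$ are bounded by $B$. We call $\I$ \emph{admissible} if its conformal class contains a smooth metric in some $\M_1(B)$. This is not a smallness condition. It holds for Kerr-de Sitter, and for any smooth conformal class on $S^3$ with two points removed.

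Our results for an admissible $\I$ are the following.
\begin{enumerate}
\item \emph{Uniqueness.} The conformal class determines a function $u$, up to an additive constant, which solves $\dv(|\nabla u|\nabla u)=0$. A global Bondi frame exists if and only if $u$ has no critical point. The retarded time of every such frame is $u$ plus a constant.
\item \emph{Existence.} A global Bondi frame exists for every axisymmetric $h\in\M_2(B)$, for any $B$. More generally, there are $\delta,R>0$ depending only on $B$ such that it exists whenever $h\in\M_1(B)$ is $\delta$-close, on each slab of length $2R$, to some such axisymmetric metric.
\item \emph{Obstruction.} There is an open set of conformal classes with no global Bondi frame. It contains classes which equal that of $h_0$ outside a compact set, and these occur in vacuum spacetimes.
\item \emph{Mass loss.} On every interval of regular values of $u$, Eq.~(\ref{loss}) holds and each of its terms is an invariant of the spacetime. If the data approach Kerr-de Sitter data at an end, then $M$ tends to $\mathfrak m/(1+a^2)^2$ there, where $\mathfrak m$ and $a$ are the Kerr parameters.
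\end{enumerate}
The local identity (\ref{loss}) is Saw's, and we rederive it only to express it invariantly. To our knowledge, results 1--3 and the resulting invariance of the mass are new.

Several of the tools are borrowed. Solutions of the $n$-Laplace equation attached to poles or ends were studied in Refs.~\cite{KV,Holo,Ferrand}. Our construction of $u$ is a variant of that theory, and its oscillation estimate goes back to Gehring \cite{Gehring}. Stream functions and the equation for $\log|\nabla u|$ come from the planar theory \cite{AL,AS}. Axisymmetric $p$-harmonic functions in Euclidean space are treated in Refs.~\cite{KS,Mercuri}. Non-linear potential theory has also been used to define masses with $\Lambda>0$ on initial data sets \cite{ABM}, which is a different problem.

\section{Preliminaries}\label{Section2}

\subsection{Asymptotically de Sitter spacetimes}

We use the signature $(-,+,+,+)$ and consider vacuum spacetimes with a smooth conformal completion. Near $\I$ the metric has the Fefferman-Graham form \cite{FG,PST}
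\begin{equation}\label{FGform}
\eta^{-2}\Big(-d\eta^2+h+\eta^2P+\frac43\eta^3T+O(\eta^4)\Big).
\end{equation}
Here $P=\mathrm{Ric}-\frac14\mathrm{Scal}\,h$ is the Schouten tensor of $h$, and $T$ is symmetric, trace-free and divergence-free. A change of conformal factor sends $(h,T)$ to $(\omega^2h,\omega^{-1}T)$. Schwarzschild-de Sitter spacetime has $h=h_0$ and $T(\partial_t,\partial_t)=\mathfrak m$. By Friedrich's theorem \cite{Friedrich}, every smooth pair $(h,T)$ of this kind on a compact 3-manifold arises from a vacuum spacetime.

Let $N=-\partial_\eta$, and let $\mathcal C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac}$ be the Cotton tensor of $h$. The Gauss-Codazzi equations show that the Weyl tensor $W$ of the bracket in Eq.~(\ref{FGform}) satisfies
\begin{equation}\label{Weyl}
W(N,X,N,Y)=-2\eta\,T(X,Y)+O(\eta^2),\qquad W(X,Y,Z,N)=-\eta\,\mathcal C(X,Y,Z)+O(\eta^2),
\end{equation}
for $X,Y,Z$ tangent to the surfaces of constant $\eta$.

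\subsection{Foliation of $\I$ by Bondi cuts}\label{Section2B}

Let $u$ be a smooth function on a region of $\I$, with compact level sets and no critical point. Exactly one metric in the conformal class gives $du$ unit length, namely $\tilde h=|\nabla u|^2h$. If we carry the angular coordinates along the gradient lines of $u$, then $\tilde h=du^2+g(u)$. The mean curvature of the cuts in this metric is
\begin{equation}\label{meancurv}
\mathcal H=\partial_u\log\sqrt{\det g}=\Delta_{\tilde h}u=|\nabla u|^{-3}\dv\big(|\nabla u|\nabla u\big),
\end{equation}
and their area is $\oint|\nabla u|^2dA$, with $dA$ induced by $h$. The conditions (\ref{frame}) are therefore equivalent to
\begin{equation}\label{3harm}
\dv\big(|\nabla u|\nabla u\big)=0,\qquad \oint_{u=\mathrm{const}}|\nabla u|^2dA=4\pi.
\end{equation}
The first of these is the 3-Laplace equation, which is conformally invariant in three dimensions.

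By a \emph{global} Bondi frame we mean an identification $\I\cong(u_1,u_2)\times S^2$ in which Eq.~(\ref{frame}) holds, with $u\to u_2$ as $t\to+\infty$.

\subsection{The time potential}\label{Section2C}

A solution of Eq.~(\ref{3harm}) may have critical points, so we start from the weak form. A \emph{time potential} is a $C^1$ function $u$ on $\I$ which tends to $\pm\infty$ as $t\to\pm\infty$ and satisfies
\begin{equation}\label{weak}
\int_\I|\nabla u|\,\nabla u\cdot\nabla\zeta\,dV=4\pi
\end{equation}
for every Lipschitz function $\zeta$ equal to $0$ near the end $t=-\infty$ and to $1$ near the end $t=+\infty$. This definition involves only the conformal class and the labelling of the ends. Subtracting two instances of Eq.~(\ref{weak}) gives the weak 3-Laplace equation. If $h$ is smooth, Schauder theory makes $u$ smooth wherever $\nabla u\neq0$.

Appendix \ref{appA} proves three properties. There and here, $\M_1(B)$ is allowed to contain Lipschitz metrics, so that it is closed under locally uniform limits.
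\begin{enumerate}[(P1)]
\item Let $[t_1,t_2]\times F$ be a region of $\I$, where $F$ is a closed connected surface separating the ends and the first coordinate increases towards the future end. Suppose that $h$ is within a factor $B$ of $dt^2+g_F$ there. Then every time potential obeys
\begin{equation}\label{neck}
C^{-1}(t-s)-C\leq u(t,y)-u(s,x)\leq C(t-s)+C
\end{equation}
for $t_1+1\leq s\leq t\leq t_2-1$ and $x,y\in F$. The constant $C$ depends only on $B$ and $(F,g_F)$.
\item Every $h\in\M_1(B)$ has a time potential, unique up to an additive constant. Its gradient is bounded and uniformly H\"older continuous, with constants depending only on $B$.
\item Given $B$ and $\epsilon>0$, there are $\delta,R>0$ with the following property. If $h,h'\in\M_1(B)$ and $|h-h'|\leq\delta$ on $[t_0-R,t_0+R]\times S^2$, then their time potentials obey $|du-du'|\leq\epsilon$ on $\{t_0\}\times S^2$.
\end{enumerate}

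\section{Global Bondi frames with $\Lambda>0$}\label{Section3}

\subsection{Uniqueness}

Let $u$ be the retarded time of a global Bondi frame on an admissible $\I$. Equation (\ref{3harm}) and the divergence theorem give Eq.~(\ref{weak}), so it remains to check that $u$ is unbounded at both ends.

In the frame, the volume of $\tilde h$ per unit $u$ is $4\pi$, and its volume element is $|\nabla u|^3dV$. Take $\zeta=\min(1,\max(0,t/L))$ in Eq.~(\ref{weak}). H\"older's inequality gives
\begin{equation}
4\pi\leq\Big(4\pi\big(u_2-\inf_{t\geq0}u\big)\Big)^{2/3}\big(CL^{-2}\big)^{1/3}.
\end{equation}
Letting $L\to\infty$ shows that $u_2=+\infty$, and likewise $u_1=-\infty$. Thus $u$ is a time potential, and by (P2) it is unique up to a constant.

Conversely, suppose that the time potential has no critical point. It is then a smooth proper submersion onto $\R$, and the flow of $\nabla u/|\nabla u|^2$ identifies $\I$ with $\R\times\{u=0\}$. The closed surface $\{u=0\}$ is homotopy equivalent to $\I$, so it is a sphere. By Section \ref{Section2B} we have a global Bondi frame. This proves result 1.

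\subsection{Axisymmetry and nearby geometries}\label{Section3B}

Call $h$ axisymmetric if it is invariant under the rotations of $S^2$ about an axis. No reflection symmetry is assumed. In Appendix \ref{appB} we prove that the time potential of every smooth axisymmetric $h\in\M_2(B)$ satisfies
\begin{equation}\label{lower}
|\nabla u|\geq c(B)>0\quad\text{on all of }\I.
\end{equation}
Hence each such $\I$ has a global Bondi frame, however strong the radiation is.

Now apply (P3) with $\epsilon$ small compared with $c(B)$. We obtain $\delta$ and $R$, depending only on $B$, with the following property. If $h\in\M_1(B)$ is $\delta$-close on $[t_0-R,t_0+R]\times S^2$ to a smooth axisymmetric element of $\M_2(B)$, then $\nabla u\neq0$ on $\{t_0\}\times S^2$. If this holds for every $t_0$, there is no critical point at all. This proves result 2.

The comparison metric and its axis may vary from slab to slab. No bound on the curvature of $h$ itself is required, so rapidly varying waves are allowed.

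\subsection{Toroidal necks}

Regard $\I$ as $S^3$ with two points removed, and choose an embedded torus $F$ which separates them. Take a smooth metric which equals $h_0$ outside a compact set and makes a collar of $F$ isometric to the product $[-L,L]\times F$, with a fixed metric $g_F$. This $\I$ is admissible for each $L$. We allow any admissible metric which is within a factor $2$ of this one on the collar.

The constant in (P1) does not depend on $L$. For large $L$ we can therefore find $s<t$ and a number $u_0$ such that
\begin{equation}
\max_{\{s\}\times F}u<u_0<\min_{\{t\}\times F}u.
\end{equation}
By the maximum principle of Appendix \ref{appA}, the level set $\{u=u_0\}$ lies in $(s,t)\times F$.

Suppose that a global Bondi frame exists. This level set is then a sphere. Together with $\{s\}\times F$ it bounds the part of $[s,t]\times F$ where $u\leq u_0$, so its projection to $F$ has degree $\pm1$. But a map from a sphere to a torus lifts to the plane and has degree zero. This contradiction shows that no global Bondi frame exists.

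The conformal class that we started from extends smoothly to $S^3$. Friedrich's theorem, for instance with $T=0$, realises it in a vacuum spacetime. This proves result 3. In particular, the ansatz (\ref{frame}) is not merely a choice of gauge when it is imposed on the whole of $\I$.

\section{Mass-loss formula with $\Lambda>0$}\label{Section4}

Let $u$ be the time potential, and restrict to an interval of its regular values. Let $n$ be the unit normal of the cuts in the direction of increasing $u$, and let $\mathring k$ be their trace-free second fundamental form. Define
\begin{equation}\label{mass}
E(u)=\frac1{4\pi}\oint\frac{T(n,n)}{|\nabla u|}\,dA,\qquad M(u)=E(u)-\frac1{16\pi}\frac{d}{du}\oint|\mathring k|^2dA.
\end{equation}
Both integrals are conformally invariant, the second being the Willmore energy of the cut. By (P2), the functions $E$ and $M$ depend only on the spacetime, up to the origin of $u$.

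We compute in the metric $du^2+g(u)$. Here $n$ is geodesic and $\nabla n=k=\frac12\partial_ug$. Since $T$ is trace-free and divergence-free,
\begin{equation}\label{dE}
\frac{dE}{du}=\frac1{4\pi}\oint\Big(T\cdot\mathring k-\frac12\mathcal H\,T(n,n)\Big)d^2S.
\end{equation}
This step is valid for any foliation. The second term involves the Coulomb part of the field, and its coefficient vanishes precisely when $u$ is 3-harmonic. Thus Eq.~(\ref{3harm}) is also the condition for the flux to involve only the transverse trace-free part of $T$. From now on $\mathcal H=0$ and $k=\mathring k$.

Write a dot for $\nabla_n$, and $D$ for the connection of $g$. The Gauss, Codazzi and Riccati equations, with $k_A{}^Ck_{CB}=\frac12|k|^2g_{AB}$, give
\begin{equation}
P_{nn}=-\frac K2-\frac34|k|^2,\qquad P_{nA}=(\dv k)_A,\qquad P_{AB}=\Big(\frac K2+\frac14|k|^2\Big)g_{AB}-\dot k_{AB}.
\end{equation}
Moreover $\mathcal C_{nAB}=\dot P_{AB}-D_A(\dv k)_B+k_A{}^CP_{CB}-k_{AB}P_{nn}$. Contracting with $k$, we find
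\begin{equation}
k^{AB}\mathcal C_{nAB}=-k\cdot\ddot k-k^{AB}D_A(\dv k)_B+K|k|^2+|k|^4.
\end{equation}
Let $\mathcal A_{AB}$ be the symmetric trace-free part of $T_{AB}+\frac12\mathcal C_{nAB}$. Use it to eliminate $T$ from Eq.~(\ref{dE}), and integrate by parts over the cut. Since $M=E-\frac1{8\pi}\oint k\cdot\dot k\,d^2S$, the result is
\begin{equation}\label{invloss}
\frac{dM}{du}=-\frac1{8\pi}\oint\Big(|\dot k|^2+|\dv k|^2+K|k|^2+|k|^4-2\mathcal A\cdot k\Big)d^2S.
\end{equation}

To pass to the Newman-Penrose notation, take a complex null vector $m$ tangent to the cuts, with $g(m,\bar m)=1$, parallel along $n$. The outgoing null hypersurface ending on a cut has tangent $N-n$ at $\I$, and $r\sim\eta^{-1}$ is an affine parameter on it. Its sections have the metric $r^2(g+2k/r+\dots)$. This fact and Eq.~(\ref{Weyl}) give
\begin{equation}
\sigma^o=k(m,m),\qquad \mathrm{Re}\,\Psi^o_2=-T(n,n),\qquad \Psi^o_0=-4\mathcal A(m,m).
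\end{equation}
It follows that $|k|^2=2|\sigma^o|^2$, $|\dot k|^2=2|\dot\sigma^o|^2$, $|\dv k|^2=2|\eth'\sigma^o|^2$ and $\mathcal A\cdot k=-\frac12\mathrm{Re}(\bar\sigma^o\Psi^o_0)$. Hence $M$ is Saw's mass, and Eq.~(\ref{invloss}) is Eq.~(\ref{loss}) with $\Lambda=3$. Other values of $\Lambda>0$ follow by scaling. Every term is built from $(h,T)$ and the time potential, which proves the first part of result 4.

\subsection{Initial and final masses}\label{Section4A}

In the non-rotating frame, the Kerr-de Sitter data are \cite{MPSS}
\begin{equation}
h=h_0,\qquad T=\frac{3\mathfrak m}{2|Y|^5}\Big(Y\otimes Y-\frac13|Y|^2h_0\Big),\qquad Y=\partial_t-a\partial_\phi.
\end{equation}
The time potential is $u=t$, so $k=0$. With $x=\cos\theta$ we have $|Y|^2=1+a^2-a^2x^2$, and
\begin{equation}
M=\frac{\mathfrak m}{2}\int_0^1\frac{3-|Y|^2}{|Y|^5}\,dx=\frac{\mathfrak m}{(1+a^2)^2}.
\end{equation}

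Now let $h\in\M_3(B)$, and suppose that $(h,T)$ approaches Kerr-de Sitter data uniformly at an end. Decay to Kerr-de Sitter at the ends is the situation of the stability theorems in Refs.~\cite{FS,HV}. By (P3), $du-dt\to0$ at that end, so there are no critical points near it. The equation for $u$ is then uniformly elliptic, and Schauder estimates bound $du$ in $C^{2,\alpha}$. By interpolation, $du-dt$ and $h-h_0$ tend to zero together with two derivatives.

The cuts therefore become graphs over $S^2$ with vanishing slope, and $k$ and $\dot k$ tend to zero. Hence $M\to\mathfrak m/(1+a^2)^2$, which completes result 4. This limit exists whatever happens at intermediate times. If both ends are of this type and the frame is global, then the integral of the flux in Eq.~(\ref{loss}) over all $u$ equals the difference of the two Kerr-de Sitter masses.

\subsection{Incoming radiation}

The condition $\Psi^o_0=0$, used in Refs.~\cite{Saw16,Saw17} to exclude incoming radiation, refers to the normal of the cuts. It changes its meaning when the foliation changes. Referred to the time potential, it is a condition on the spacetime alone.

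Suppose that $h\in\M_3(B)$ and that $\sup|h-h_0|$ is sufficiently small, depending on $B$. The frame is then global, and the interpolation argument above gives $K>0$ on every cut. At any time when $\Psi^o_0=0$, Eq.~(\ref{loss}) then gives $dM/du\leq0$, with equality only if $\sigma^o=\dot\sigma^o=0$ on that cut. In this class the time-integrated correction to the mass in Ref.~\cite{Saw17} is not needed.

We make no claim about the sign of the flux for general $K$ or $\Psi^o_0$. Nor do we identify $\Psi^o_0=0$ with the horizon condition of Ashtekar and Bahrami \cite{AB}.

\section{Discussion}\label{Section5}

\subsection{Asymptotic symmetries}\label{Section5A}

Consider the cut $t=0$ of Schwarzschild-de Sitter spacetime with $\mathfrak m>0$. Let $f$ be a positive analytic function on $S^2$ with $\oint f^{-2}d\Omega=4\pi$. The Cauchy-Kovalevskaya theorem gives a solution of Eq.~(\ref{3harm}) near the cut, with $u=0$ and $\partial_tu=1/f$ on it. The cut is umbilic, so Eq.~(\ref{mass}) gives
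\begin{equation}
M=\frac{\mathfrak m}{4\pi}\oint f\,d\Omega
\end{equation}
in this local frame. As $f$ varies, this takes every value in $[\mathfrak m,\infty)$. By result 1, only the frame with $f=1$ extends over $\I$.

In general, two global Bondi frames differ by a shift of $u$ and a $u$-independent relabelling of the angles. If the area form is fixed, these transformations form the product of $\R$ with the area-preserving diffeomorphisms of $S^2$, and none of them changes the mass of a cut. Comp\`ere, Fiorucci and Ruzziconi \cite{CFR} arrived at this group for $\Lambda<0$ by imposing a boundary condition on $T$. For $\Lambda>0$ it follows from regularity of the frame on an admissible $\I$, with no condition on $T$.

\subsection{The mass as a momentum}

The symplectic potential on $\I$ is, up to sign, $\frac1{8\pi}\int T^{ab}\delta h_{ab}\,dV$ \cite{CFR,PST}. Given a global frame and a compactly supported function $\chi(u)$, consider the metrics $e^{2\epsilon\chi}du^2+g(u)$. Each is again of Bondi form, with retarded time $\int e^{\epsilon\chi}du$. The first variation is $\delta h=2\chi\,du^2$, and
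\begin{equation}
\frac1{8\pi}\int T^{ab}\delta h_{ab}\,dV=\int\chi(u)E(u)\,du.
\end{equation}
In this sense $E(u)$ is the momentum conjugate to inserting retarded time at the cut $u$. By result 1, this deformation is defined by the conformal class and the origin of $u$. It needs no Killing vector.

\section{Concluding remarks}\label{Section6}

The lack of asymptotic symmetries does not prevent an invariant Bondi mass when $\Lambda>0$. An admissible $\I$ has its own retarded time, and this time gives a global frame for all axisymmetric geometries of bounded geometry and for those near them. The only possible obstruction is a critical point of one conformally invariant function, and such points do occur.

Some questions remain. The time potential depends on the whole conformal class, so an individual cut cannot be located from the geometry near it, although (P3) shows that distant regions have little influence. It would be useful to know how the mass behaves across a critical value. It would also be useful to evaluate the masses of Refs.~\cite{ST,CI} on the canonical cuts, where they can be compared with $M$ free of any ambiguity in the foliation.

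\appendix

\section{Existence and uniqueness of the time potential}\label{appA}

We use the following interior estimate \cite{DiB,Tolk,Lieb}. Let $h\in\M_1(B)$, and let $u\in W^{1,3}$ be a weak solution of the 3-Laplace equation on $(t-2,t+2)\times S^2$. Then $du$ is H\"older continuous on $[t-1,t+1]\times S^2$, with exponent and norm controlled by $B$ and the oscillation of $u$.

\subsection{The estimate (P1)}

Take for $\zeta$ in Eq.~(\ref{weak}) the truncation of $u$ between two values $\alpha<\beta$, rescaled to run from $0$ to $1$. This gives
\begin{equation}\label{energy}
\int_{\{\alpha<u<\beta\}}|\nabla u|^3dV=4\pi(\beta-\alpha).
\end{equation}
Let $u_-(t)$ and $u_+(t)$ be the minimum and maximum of $u$ on $F_t=\{t\}\times F$. Test the weak equation with the function equal to $\max(u-u_+(t),0)$ on the past side of $F_t$ and to zero elsewhere. It has compact support, and we conclude that it vanishes. So $u\leq u_+(t)$ on the past side of $F_t$, and likewise $u\geq u_-(t)$ on the future side. This is the maximum principle. In particular, both $u_\pm$ are non-decreasing.

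Let $s<t$, and suppose that $d=u_-(t)-u_+(s)$ is positive. Along each line $[s,t]\times\{x\}$, the truncation of $u$ between $u_+(s)$ and $u_-(t)$ rises by $d$. Apply H\"older's inequality on each line, integrate over $F$ and use Eq.~(\ref{energy}). This gives $d^3\leq C(t-s)^2d$, so in all cases
\begin{equation}\label{A1}
u_-(t)-u_+(s)\leq C(t-s).
\end{equation}
Next, take $\zeta$ in Eq.~(\ref{weak}) to rise linearly from $F_s$ to $F_t$. Between these surfaces $u_-(s)\leq u\leq u_+(t)$. H\"older's inequality and Eq.~(\ref{energy}) give $4\pi\leq C\big(u_+(t)-u_-(s)\big)^{2/3}(t-s)^{-2/3}$, that is,
\begin{equation}\label{A2}
t-s\leq C\big(u_+(t)-u_-(s)\big).
\end{equation}

It remains to bound $O=u_+(t)-u_-(t)$. Suppose that $[\alpha,\beta]\subset[u_-(t'),u_+(t')]$. Since $3>\dim F$, Morrey's inequality for the truncation of $u$ gives
\begin{equation}
(\beta-\alpha)^3\leq C\int_{F_{t'}\cap\{\alpha<u<\beta\}}|\nabla u|^3dA.
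\end{equation}
If the inclusion holds for all $t'$ in an interval of length one, then integration and Eq.~(\ref{energy}) give $\beta-\alpha\leq C$. Put $a_1=u_-(t)+O/3$ and $a_2=u_+(t)-O/3$. There are three cases.
\begin{enumerate}
\item If $u_-(t+1)\leq a_2$, apply this to $[a_2,u_+(t)]$ with $t'\in[t,t+1]$.
\item If $u_+(t-1)\geq a_1$, apply it to $[u_-(t),a_1]$ with $t'\in[t-1,t]$.
\item Otherwise $O/3<u_-(t+1)-u_+(t-1)$, and Eq.~(\ref{A1}) applies.
\end{enumerate}
In each case $O\leq C$. Together with Eqs.~(\ref{A1}) and (\ref{A2}), this proves Eq.~(\ref{neck}).

\subsection{Existence and uniqueness (P2)}

On $[-L,L]\times S^2$, minimise $\int|\nabla u|^3dV$ with boundary values $-1$ at $t=-L$ and $1$ at $t=L$. The minimiser is a weak solution with values in $[-1,1]$. The integral in Eq.~(\ref{weak}) has one value for all $\zeta\in W^{1,3}$ with boundary values $0$ and $1$. The choice $\zeta=(u+1)/2$ shows that this value is positive, so we can rescale $u$ to make it $4\pi$.

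The proof of (P1) applies to this function $u_L$ in the interior of the slab, with constants independent of $L$. Subtract a constant so that $u_L$ vanishes at a fixed point. By the interior estimate, a subsequence converges locally in $C^1$ as $L\to\infty$. The limit satisfies Eqs.~(\ref{weak}) and (\ref{neck}), so it is a time potential. The bounds on the gradient of any time potential follow from (P1) and the interior estimate.

Now let $u$ and $v$ be two time potentials. Put
\begin{equation}
w=v-u,\qquad Z=|\nabla v|\nabla v-|\nabla u|\nabla u,\qquad Q=Z\cdot\nabla w.
\end{equation}
Elementary algebra gives
\begin{equation}
Q\geq\tfrac12\big(|\nabla u|+|\nabla v|\big)|\nabla w|^2,\qquad |Z|\leq\big(|\nabla u|+|\nabla v|\big)|\nabla w|.
\end{equation}
The gradients are bounded, so $|Z|^2\leq CQ$.

The field $Z$ is continuous and weakly divergence-free. By Eq.~(\ref{weak}), its flux through each sphere $S_t=\{t\}\times S^2$ is zero. Hence $I(L)=\int_{|t|\leq L}Q\,dV$ equals the outward flux of $wZ$ through $S_L\cup S_{-L}$, and on each of these spheres we may subtract any constant from $w$. By (P1), the oscillation of $w$ on each sphere is bounded. Therefore
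\begin{equation}
I(L)\leq C\oint_{S_L\cup S_{-L}}Q^{1/2}dA\leq C\,I'(L)^{1/2}.
\end{equation}
If $I(L_0)>0$ for some $L_0$, then $(1/I)'\leq-C^{-2}$ for all $L\geq L_0$. This is impossible for a positive function. So $Q=0$ everywhere, and $w$ is constant.

\subsection{Stability (P3)}

Suppose that (P3) fails. After translating in $t$, we obtain $h_j,h'_j\in\M_1(B)$ with $|h_j-h'_j|\leq1/j$ for $|t|\leq j$, whose time potentials satisfy $|du_j-du'_j|>\epsilon$ somewhere on $S_0$. Along a subsequence, both metrics converge locally uniformly to the same element of $\M_1(B)$. Normalise the potentials to vanish at a fixed point. By (P2), they converge locally in $C^1$ along a further subsequence. Both limits satisfy Eqs.~(\ref{weak}) and (\ref{neck}), so they are time potentials of the limiting metric. By uniqueness their gradients agree, which is a contradiction.

\section{The axisymmetric time potential has no critical point}\label{appB}

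Let $h\in\M_2(B)$ be smooth and invariant under $\partial_\phi$. All constants in the bounds below depend only on $B$, unless stated otherwise. By uniqueness, a rotation changes $u$ by a constant. This defines a continuous homomorphism from the circle to $\R$, so $u$ is invariant.

We work on the orbit space $\R\times[0,\pi]$, with coordinates $(t,\theta)$, quotient metric $\gamma$ and orbit radius $\rho=|\partial_\phi|$. Near $\theta=0$, use the coordinates $x=\theta\cos\phi$ and $y=\theta\sin\phi$. On the half-plane $y=0$, $x\geq0$,
\begin{equation}
\rho=x\,h_{yy}^{1/2},\qquad\gamma_{ij}=h_{ij}-h_{iy}h_{jy}/h_{yy},\qquad i,j\in\{t,x\},
\end{equation}
and similarly near $\theta=\pi$. Hence $\gamma$ is comparable to $dt^2+d\theta^2$, and $\rho$ is comparable to $\sin\theta$. Both have two bounded derivatives up to the boundary, and $|\nabla\rho|\geq c$ near the boundary. With derivatives now taken in $\gamma$, the equation for $u$ is
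\begin{equation}\label{reduced}
\dv\big(\rho|\nabla u|\nabla u\big)=0.
\end{equation}

We first \emph{assume} that $u$ has no critical point, and prove the uniform bound (\ref{lower}). The assumption is removed in the last step.

\subsection{Away from the axis}

Put $w=\log|\nabla u|$ and $e=\nabla u/|\nabla u|$. Then $\nabla_ee=\nabla w-(e\cdot\nabla w)e$, and Eq.~(\ref{reduced}) gives $\dv e=-2e\cdot\nabla w-e\cdot\nabla\log\rho$. Every unit vector field on a surface obeys $\dv(\nabla_ee-e\dv e)=K_\gamma$, where $K_\gamma$ is the Gauss curvature. Therefore
\begin{equation}\label{logeq}
\dv\Big(\nabla w+(e\cdot\nabla w)e+(e\cdot\nabla\log\rho)e\Big)=K_\gamma.
\end{equation}
We read this as a linear equation for $w$ in divergence form. Its coefficient matrix has eigenvalues $1$ and $2$. For fixed $\theta_0>0$, its inhomogeneous terms are bounded on $\theta_0/2\leq\theta\leq\pi-\theta_0/2$.

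By (P2), $w\leq w_0$ for a constant $w_0$. Apply the Harnack inequality with inhomogeneous terms (Theorems 8.17 and 8.18 of Ref.~\cite{GT}) to $w_0-w\geq0$. On each rectangle $[t-1,t+1]\times[\theta_0,\pi-\theta_0]$ it gives
\begin{equation}
\sup(w_0-w)\leq C(\theta_0)\big(\inf(w_0-w)+1\big).
\end{equation}
The flux of $|\nabla u|\nabla u$ through $S_t$ is $4\pi$, and the two polar caps carry at most $C\theta_0^2$ of it. For small $\theta_0$, each rectangle therefore contains a point where $|\nabla u|\geq c$. We conclude that
\begin{equation}\label{interior}
|\nabla u|\geq c(\theta_0)>0\quad\text{for }\theta_0\leq\theta\leq\pi-\theta_0.
\end{equation}

\subsection{On the axis}

The term $\nabla\log\rho$ in Eq.~(\ref{logeq}) is singular on the axis, where axisymmetric solutions can have isolated critical points \cite{KS}. We need a global argument there.

Let $2\pi\psi(t,\theta)$ be the flux of $|\nabla u|\nabla u$ through the cap of $S_t$ with polar angle at most $\theta$. Then $\psi=0$ at $\theta=0$ and $\psi=2$ at $\theta=\pi$. By Eq.~(\ref{reduced}), $d\psi=\pm\rho|\nabla u|*du$, so $|\nabla\psi|=\rho|\nabla u|^2$. Each level set of $u$ is an invariant sphere, and $\psi$ is strictly monotone along its meridian. The meridian must therefore join the two boundary lines, and so $0\leq\psi\leq2$.

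Since $du$ is closed, $\dv(\rho^{-1/2}|\nabla\psi|^{-1/2}\nabla\psi)=0$. Written out, this is
\begin{equation}
\mathcal L\psi:=\Delta\psi-\frac{\nabla^2\psi(\nabla\psi,\nabla\psi)}{2|\nabla\psi|^2}-\frac{\nabla\rho\cdot\nabla\psi}{2\rho}=0.
\end{equation}
For the function $b=\rho^2+\lambda\rho^3$ we find
\begin{equation}
\mathcal Lb=\frac32\lambda\rho|\nabla\rho|^2+(2\rho+3\lambda\rho^2)\Big(\Delta\rho-\frac{\nabla^2\rho(\nabla\rho,\nabla\rho)}{2|\nabla\rho|^2}\Big).
\end{equation}
Choose $\lambda$ large and then $\theta_1$ small, so that $\mathcal Lb\geq\rho$ for $0<\theta\leq\theta_1$.

By Eq.~(\ref{interior}), $|\nabla\psi|\geq c$ for $\theta_1/2\leq\theta\leq2\theta_1$. Starting from the line $\theta=\theta_1$, follow $-\nabla\psi$ until it leaves this strip. Since $\psi\geq0$, we see that $\psi\geq c$ on that line. We can therefore fix $\kappa>0$, depending only on $B$, with $\kappa b\leq\psi$ at $\theta=\theta_1$.

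We claim that $\kappa b\leq\psi$ for all $\theta\leq\theta_1$. Suppose instead that $\psi-\kappa b=-2\mu<0$ at some point. For small $\epsilon>0$, the function $\psi-\kappa b+\epsilon\sqrt{1+t^2}$ attains its minimum over $0\leq\theta\leq\theta_1$, and this minimum is less than $-\mu$. At the minimum point $\theta<\theta_1$. Also $\kappa b>\mu$ there, so $\rho$ and $|\nabla b|$ are bounded below independently of $\epsilon$. At that point
\begin{equation}
\nabla\psi=\kappa\nabla b+O(\epsilon),\qquad\nabla^2\psi\geq\kappa\nabla^2b-O(\epsilon)\gamma.
\end{equation}
The second-order part of $\mathcal L$ is positive definite, so $0=\mathcal L\psi\geq\kappa\rho-O(\epsilon)$. This is false for small $\epsilon$, which proves the claim.

By its definition, $\psi(t,\theta)\leq C\theta^2\max_{\theta'\leq\theta}|\nabla u(t,\theta')|^2$. Comparing with $\psi\geq\kappa\rho^2$ and letting $\theta\to0$, we get $|\nabla u|\geq c$ at $\theta=0$. The same argument for $2-\psi$ gives this at $\theta=\pi$. The uniform H\"older bound in (P2) extends the estimate to strips of a fixed width about both boundary lines. Equation (\ref{interior}) covers the rest. This proves Eq.~(\ref{lower}) under our assumption.

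\subsection{Continuity}

For $0\leq s\leq1$, the metric $h_s=(1-s)h_0+sh$ is axisymmetric and belongs to $\M_2(B)$. Let $u_s$ be its time potential, and put $\nu(s)=\inf_\I|\nabla u_s|$. By (P3), $\nu$ is continuous. We have just shown that $\nu(s)>0$ implies $\nu(s)\geq c(B)$, so $\nu$ takes no value in $(0,c(B))$. At $s=0$ the time potential is $t$, and $\nu(0)=1$. Hence $\nu(1)\geq c(B)$, which is Eq.~(\ref{lower}).

\end{document}
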